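# Temperature Independence of the Fractal Dimension in the Generalized Dielectric Breakdown Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized dielectric breakdown model has been reported to have a fractal dimension that varies continuously with the temperature $T$. We prove that in two dimensions this variation is a finite-size effect, for all field exponents $\eta\ge1$ and disorder exponents $a\ge1$. On a cylinder of width $L$, the clusters grown at a fixed $T>0$ and at $T=\infty$ can be coupled so that, with high probability, they differ in at most $L(\log L)^C$ sites. Their box-counting exponents therefore coincide. For $\eta>1/2$ and $a\eta>2$ the two runs can be made identical, bond by bond, with high probability. For $\eta=1$ the mass exponent is at least $3/2$ at every positive temperature.

---

Diffusion limited aggregation (DLA) [1] and the dielectric breakdown model (DBM) [2] produce fractals by random growth in a Laplacian field. If randomness enters only through quenched disorder, and the most stressed bond always breaks, the simulated clusters are much thinner [3,4]. Cafiero, Gabrielli, Marsili, Muñoz and Pietronero [5] joined these two rules in a generalized model (GDBM) with a temperature $T$. Their main finding in the presence of a field is a fractal dimension that changes continuously with $T$. For $\eta=a=1$ and $L=128$ they measured $1.14$, $1.32$, $1.44$, $1.59$ and $1.65$ at $T=0.1$, $0.5$, $1$, $5$ and $500$.

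The field-free case was studied further in [6], and crossovers caused by a field cutoff in the DBM were described by scaling arguments in [7]. On the rigorous side, Kesten [8] showed that the mass exponent of planar DLA is at least $3/2$, and Losev and Smirnov [9] obtained the bound $2-\eta/2$ for the DBM. We know of no rigorous result on the GDBM with a field. Its temperature dependence cannot be read off from such bounds, since the dimension is unknown even for DLA.

Here we settle the temperature dependence by comparing the laws of the clusters directly. Fields in a large sample are small, so the growth rule is nearly linear for most bonds. This alone is not enough, because small errors are repeated at every step and weak bonds are never in the linear regime. We control both effects with a sum rule for the squared fields, which goes back to Halsey [10] and was used rigorously in [9].

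We first fix the model. The sites form the cylinder $\mathbb Z_L\times\{0,\dots,H\}$, with $H=4L$. The bonds carry independent resistances $x_m\in(0,1]$ with density $\pi(x)=ax^{a-1}$. Growth starts from row $0$, denoted $A_0$, and stops on reaching row $R=\lfloor\rho H\rfloor$, where $\rho\in[3/4,1)$ is fixed. The runs of [5] continue up to the electrode, with data taken in rows $L$ to $3L$. We keep that window but omit an arbitrarily small last fraction of the gap.

A *cluster* is a connected set of sites that contains row $0$ and has no site above row $R$. It is *final* if it meets row $R$. The potential $\varphi_A$ is $0$ on $A$, $1$ on row $H$, and harmonic elsewhere. The interface $\partial A$ consists of the bonds with exactly one end in $A$. Such a bond $m$ has outer end $v_m$ and field $E_m=\varphi_A(v_m)$. With $\beta=1/T$, it breaks at rate

$$\lambda_m(A)=\beta^{-1}\sinh h_m,\qquad h_m=\beta E_m^\eta/x_m, \tag{1}$$

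and $v_m$ then joins the cluster. The rate is zero if $m\notin\partial A$ or if $A$ is final. The successive breakings of this continuous-time chain follow exactly the GDBM rule $P_m\propto\sinh h_m$. At $T=\infty$ the rate is $E_m^\eta/x_m$.

We write $A^T$ for the final cluster and $A+y$ for $A\cup\{y\}$. The average over the dynamics at fixed resistances is $\langle\cdot\rangle_x$, and the full average is $\langle\cdot\rangle$. Time integrals end when the growth stops. The positive constants $C,c$ do not depend on $L$, $T$ or the parameter $M$ below. The notation $X\lesssim Y$ means $X\le C(\log L)^CY$.

Our results are the following. In both couplings the two runs use the same resistances.

**Theorem 1.** *Let $\eta\ge1$ and $a\ge1$. For all $T>0$ and $M\ge L$ there is a coupling such that*

$$P\big(|A^T\triangle A^\infty|\ge M\big)\lesssim(1+1/T)^3\,\big(L/M+L^{-c}\big).$$

*For $\eta=1$ one can take $c=1/16$.*

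**Theorem 2.** *Let $\eta>1/2$ and $a\eta>2$, and fix $p\le4$ with $2/\eta<p<a$. The runs at temperatures $T$ and $\infty$ can be coupled to break the same bonds in the same order, except with probability at most $CT^{-p/2}L^{-(\eta p-2)/4}$.*

**Theorem 3.** *Let $\eta=1$, $a>0$ and $T\ge CL^{-1/2}$. Then $|A^T|\ge cL^{3/2}$, except with probability at most $Ce^{-cL}$.*

The consequence for the dimension is as follows. Divide the cylinder into boxes of side $r\le L$, and let $\mathcal N_r(A)$ count the boxes that contain a site of $A$ in rows $L$ to $3L$. A final cluster crosses this window, so $\mathcal N_r\ge cL/r$.

Suppose that $|A\triangle A'|\le M$, and follow a path in $A'$ from a site of the window to row $0$. Either one of its first $r$ sites is in $A$, or all of them are in $A'\setminus A$. Allowing for the boxes near the edges of the window, we get

$$\mathcal N_r(A')\le C\mathcal N_r(A)+C(L+M)/r\le C(M/L)\,\mathcal N_r(A).$$

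The same holds with $A$ and $A'$ exchanged. Now fix $T>0$ and take $M=L(\log L)^{C}$ with $C$ large. Under the hypotheses of Theorem 1 or Theorem 2, with probability tending to one,

$$\sup_{r\le L}\big|\log\mathcal N_r(A^T)-\log\mathcal N_r(A^\infty)\big|\le C\log\log L .$$

Hence, for any choice of scales $r\le L^{1-\delta}$, *if $\log\mathcal N_r/\log(L/r)$ has a limit in probability at one temperature in $(0,\infty]$, it has the same limit at all of them.* This covers the case $\eta=a=1$ tabulated in [5]. In addition, Theorem 3 excludes the three lowest values quoted above as asymptotic mass exponents.

We begin the proofs with some electrostatics. The potential $\varphi_A$ decreases as $A$ grows. By harmonicity, $\varphi_A(v)\le4\varphi_A(z)$ whenever $v$ is a neighbor of a site $z\notin A$ below row $H$.

Let $4G_A(y,v)$ be the mean number of visits to $v$ by a simple random walk started at $y$ and absorbed on $A$ and on row $H$. The Green function $G_A$ is symmetric, and $G_A(y,v_m)$ is the probability of absorption through the bond $m$. Thus

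$$G_A(y,y)\ge\tfrac14,\qquad \sum_{m\in\partial A}G_A(y,v_m)\le1. \tag{2}$$

In particular $G_A(y,y)\le1$ if $y$ is adjacent to $A$. Put $p_A(v,y)=G_A(v,y)/G_A(y,y)$. Uniqueness for the Dirichlet problem gives

$$\varphi_A-\varphi_{A+y}=\varphi_A(y)\,p_A(\cdot,y),\qquad G_A(v,v)-G_{A+y}(v,v)=G_A(y,y)\,p_A(v,y)^2. \tag{3}$$

The current $I(A)=\sum_{m\in\partial A}E_m$ equals the Dirichlet energy of $\varphi_A$. The function $G_A(\cdot,y)$ has energy $G_A(y,y)$ and is orthogonal to $\varphi_A$ in the energy form. So (3) yields, for $y$ adjacent to $A$,

$$I(A+y)-I(A)=\varphi_A(y)^2/G_A(y,y)\ge\varphi_A(y)^2 .$$

Comparison with flat clusters gives $1/4\le I(A)\le L/(H-R)\le C$.

Call a bond *exposed* at the time $t_m$ when it first belongs to the interface of a non-final cluster, and let $e_m$ be its field at that time. The bonds exposed when $y$ joins $A$ have fields with sum at most $4\varphi_A(y)$. The $L$ initial bonds have field $1/H$. Every growth sequence therefore satisfies the sum rule

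$$\sum_{m\ \rm exposed}e_m^2\le C,\qquad\text{and hence}\qquad \sum_{m\ \rm exposed} e_m\le CL. \tag{4}$$

We also use the discrete Beurling estimate [11]. It says that a simple random walk on $\mathbb Z^2$, started next to an infinite connected set, reaches distance $n$ before hitting the set with probability at most $Cn^{-1/2}$. Unrolling the cylinder and taking $n=H-R$, we obtain for all non-final clusters

$$E_m\le E_*:=CL^{-1/2}. \tag{5}$$

In the other direction, comparison with a flat cluster shows that $\varphi_A\ge1/H$ at every site higher than all of $A$. Since $\lambda_m\ge E_m^\eta$, the height increases at rate at least $H^{-\eta}$, and the mean duration of the growth is at most $H^{1+\eta}$.

Two probabilistic facts will be used throughout. First, $x_m$ has no effect on the growth up to time $t_m$, so it still has law $\pi$ when $m$ is exposed. Second, the chain can be built from independent unit exponentials $\xi_m$, with $m$ breaking when $\int\lambda_m\,dt$ reaches $\xi_m$. Given the resistances and the past, the remaining integral $\int\lambda_m\,dt$ thus has mean at most one. We write $u_m=\beta e_m^\eta/x_m$. Since fields decrease, $h_m\le u_m$ at all times.

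*Proof of Theorem 2.* We follow the idea of Kakutani's criterion [12]: small relative changes of the rates accumulate only through their squares. By (4) and (5), for any of the chains considered here,

$$\Big\langle\sum_m u_m^p\Big\rangle=\frac{a\beta^p}{a-p}\Big\langle\sum_m e_m^{\eta p}\Big\rangle\le\varepsilon:=C\beta^pE_*^{\eta p-2}.$$

Introduce a third chain with rates $s_mE_m^\eta/x_m$, where $s_m=\sinh(\hat h_m)/\hat h_m$ and $\hat h_m=\min(h_m,1)$. It can be run identically to the GDBM until a bond with $u_m>1$ is exposed. That event has probability at most $\varepsilon$.

At fixed resistances, the relative entropy of the $T=\infty$ chain with respect to the third chain is

$$\Big\langle\int\sum_m\frac{E_m^\eta}{x_m}\,(s_m-1-\log s_m)\,dt\Big\rangle_x,$$

where the average is taken at $T=\infty$. Since $s_m-1-\log s_m\le\hat h_m^4\le u_m^p$, its mean over the disorder is at most $\varepsilon$. By Pinsker's and Jensen's inequalities, the mean total variation distance between the runs at $T$ and $\infty$ is at most $\min(1,\varepsilon+\sqrt\varepsilon)\le2\sqrt\varepsilon$. A maximal coupling gives the claim. ∎

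*Proof of Theorem 3.* We adapt Kesten's path counting [8]. Choose $x_0>0$ such that $\min(x_m,\xi_m)<x_0$ has probability at most $10^{-2}$, and call the bonds with this property easy. The probability that some self-avoiding path of $R$ bonds leaving row $0$ upwards has at least $R/2$ easy bonds is at most $L\,3^R2^R10^{-R}\le Ce^{-cL}$.

If $\beta E_*\le x_0$, a bond that is not easy has rate at most $2E_*/x_0$. It therefore waits at least $x_0^2/(2E_*)$ between exposure and breaking. Apply this along the branch that reaches row $R$: off the above event, the growth lasts at least $cL^{3/2}$. Meanwhile the total rate is at least $I(A)\ge1/4$. A Poisson tail bound completes the proof. ∎

The proof of Theorem 1 needs a different argument. For $\eta=a=1$, many bonds with $h_m$ of order one are exposed, and temperature can change the moment at which they break. We shall show that this matters only when it displaces another breaking, that there are few such displacements, and that each has a small effect on average.

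For $\eta>2$, Theorem 1 follows from Theorem 2. So let $1\le\eta\le2$, with $c=1/16$ if $\eta=1$ and $c=\min(\eta-1,1/16)$ otherwise. We may assume that $L$ is large and $\beta\le L^{1/4}$, since the bound is otherwise trivial. Some resistance is below $L^{-3}$ only with probability at most $C/L$, so from now on $\pi$ is conditioned on $[L^{-3},1]$. Then

$$\langle1/x_m\rangle\lesssim1,\qquad P(x_m<s)\le Cs. \tag{6}$$

Give the final clusters the metric $\min(1,|A\triangle A'|/M)$. By Kantorovich duality [13], it suffices to bound the disorder average of $|\langle g(A^T)\rangle_x-\langle g(A^\infty)\rangle_x|$, where $g$ is a 1-Lipschitz function with values in $[0,1]$ that may depend on the resistances.

Fix such a $g$. Let $f(A)$ be the mean of $g$ for growth started from $A$, at fixed resistances and inverse temperature $\beta$. For a set $U$ such that $A\cup U$ is a cluster, define its *influence*

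$$q_U(A)=f(A\cup U)-f(A),\qquad q_m=q_{\{v_m\}}.$$

Then $\sum_m\lambda_m(A)q_m(A)=0$ for every cluster $A$. Differentiating this finite linear system in $\beta$ gives

$$\beta\,\partial_\beta f(A_0)=\Big\langle\int\sum_i(h_i\coth h_i-1)\,\lambda_i\,q_i(A_t)\,dt\Big\rangle_x .$$

We have $0\le h_i\coth h_i-1\le\omega_i:=\min(u_i,u_i^2)$. Theorem 1 follows, by integrating $d\beta/\beta$ from $0$ to $1/T$, once we prove that

$$\mathcal D:=\Big\langle\sum_i\omega_i\int\lambda_i|q_i(A_t)|\,dt\Big\rangle\lesssim\beta(1+\beta)^2\big(L/M+L^{-c}\big). \tag{7}$$

The sum runs over exposed bonds. Averaging over $x_i$ alone, at exposure, gives

$$\langle\omega_i\rangle\lesssim\beta e_i^\eta,\qquad\langle\omega_ix_i\rangle\lesssim\beta^2e_i^{2\eta}. \tag{8}$$

Moreover $\omega_ix_i\le\beta e_i^\eta$, and $\sum_ie_i^{2\eta}\le CL^{1-\eta}$ by (4) and (5).

Our basic identity comes from commuting the generator with the addition of $U$, in the manner of Bakry and Émery [14]. Using $\sum_m\lambda_mq_m=0$ at both $A$ and $A\cup U$, we find

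$$\sum_m\lambda_m(A)\big[q_U(A+v_m)-q_U(A)\big]=S_U(A):=\sum_{m\in\partial(A\cup U)}\big[\lambda_m(A)-\lambda_m(A\cup U)\big]\,q_m(A\cup U).$$

Both $q_U$ and $S_U$ vanish once $U\subset A$, and $|q_U|\le|U|/M$ on final clusters. Take any rate $\kappa(A)\ge0$ and put $\chi_t=\exp(-\int_0^t\kappa(A_s)\,ds)$. Dynkin's formula for $\chi_tq_U(A_t)$, with growth started from $A$, gives

$$|q_U(A)|\le\frac{|U|}M+\Big\langle\int\chi_t|S_U(A_t)|\,dt\Big\rangle_x+\Big\langle\int\kappa\,|q_U|(A_t)\,dt\Big\rangle_x. \tag{9}$$

We next bound $S_U$ for $|U|\le2$ and non-final $A$. Put $\Phi_U(A)=\sum_{y\in U\setminus A}\varphi_A(y)^\eta$. Call a bond of $\partial(A\cup U)$ *old* if it belongs to $\partial A$, and *new* otherwise. We define a function $D_A$ and weights $n_m$, with sum $N_U(A)$, in two cases.

(i) $U$ avoids row $R$. Let $\psi_A=\varphi_A-\varphi_{A\cup U}$ and $D_A=\eta\varphi_A^{\eta-1}\psi_A$, and set

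$$n_m=\big(1+\beta\lambda_m(A)\big)\frac{D_A(v_m)}{x_m}\quad(\text{old}),\qquad n_m=\frac{2\varphi_{A\cup U}(v_m)^\eta}{x_m}\quad(\text{new}).$$

The mean value theorem and $\cosh h\le1+\sinh h$ show that $n_m$ bounds the change of rate of an old bond. Hence, *if every new bond has $h_m\le1$ at $A\cup U$*,

$$|S_U(A)|\le\sum_mn_m|q_m(A\cup U)|\le N_U(A). \tag{10}$$

(ii) $U$ meets row $R$. Let $K=L^{(1+\eta)/2}$ and $D_A=\varphi_A^\eta/K$. Use the same formula for old bonds, and put $n_m=0$ for new ones. Now $A\cup U$ is final, so its rates vanish and $|q_m(A\cup U)|\le1/M$. Since $\lambda_m\le(1+\beta\lambda_m)E_m^\eta/x_m$, we get

$$|S_U(A)|\le(K/M)\,N_U(A). \tag{11}$$

In both cases $D_A$ decreases as $A$ grows. For $\psi_A$ this is the maximum principle, as $\psi_A$ equals $\varphi_A$ on $U$, vanishes on $A$ and on row $H$, and is harmonic elsewhere. Harmonicity also shows that, for a neighbor $v$ of a site $z\notin A$ below row $H$,

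$$D_A(v)\le CD_A(z)\ \text{ if }z\notin U,\qquad D_A(v)\le C\varphi_A(z)^\eta\ \text{ if }z\in U. \tag{12}$$

Finally,

$$\sum_{m\in\partial A}D_A(v_m)\lesssim\Phi_U(A)+L^{-10}. \tag{13}$$

In case (ii) the sum is at most $E_*^{\eta-1}I(A)/K\le CL^{-\eta}$, while $\Phi_U\ge H^{-\eta}$. In case (i), the maximum principle and (2) give $\psi_A\le4\sum_{y\in U\setminus A}\varphi_A(y)G_A(y,\cdot)$. Along the random walk from $y$, the potential is a martingale in $[0,1]$, so its maximum exceeds $s$ with probability at most $\varphi_A(y)/s$. For $\eta\le2$ this yields

$$\sum_{m\in\partial A}G_A(y,v_m)\,\varphi_A(v_m)^{\eta-1}\le\varphi_A(y)^{\eta-1}\big[1+\log(1/\varphi_A(y))\big].$$

Treating $\varphi_A(y)\ge L^{-10}$ and $\varphi_A(y)<L^{-10}$ separately proves (13).

To average over the disorder we need its law given the past, as in the run time statistics of [15,6]. Call a product law of the resistances on $[L^{-3},1]$ *admissible for a set $B$* if every bond with an end outside $B$ has a law stochastically at least as large as $\pi$. Such bonds obey (6).

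By the *trajectory* we mean the record of which bonds broke, and when. Its likelihood is a product over bonds. For an unbroken bond the factor is $\exp(-\int\lambda_m\,dt)$, which increases with $x_m$. So if the initial law is admissible for $B$, the law given the trajectory up to time $t$ is admissible for $A_t\cup B$. The same is true at breaking times. We may also condition on some resistances, provided we add the ends of those bonds to the set.

**Lemma 1.** *Start from a non-final cluster $A$, with a law admissible for $A\cup U$. Let $\chi_t\in[0,1]$ be nonincreasing and determined by the trajectory up to time $t$. Then*

$$\Big\langle\int\chi_tN_U(A_t)\,dt\Big\rangle\lesssim W:=\Big\langle\int\chi_t\Phi_U(A_t)\,dt\Big\rangle+\beta\Phi_U(A)+L^{-7}.$$

*Proof.* Let $Y<\infty$ be the contribution of the old bonds. Condition on the trajectory up to time $t$, and use (6), (13) and the bound $CL^3$ on the mean duration. This shows that the terms $D/x_m$ contribute $\lesssim W$. So do the new bonds, whose fields are at most $4\varphi_{A_t}(y)$ for some $y\in U\setminus A_t$.

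There remain the terms $\beta\lambda_mD/x_m$. Bound $\chi_tD_{A_t}(v_m)$ by its value when $m$ enters the interface, at time $0$ for the initial bonds. Then use that $\int\lambda_m\,dt$ has conditional mean at most one, and apply (6). These terms contribute $\lesssim\beta Z$, where $Z$ is the mean sum of the entry values.

The initial bonds contribute $\lesssim\Phi_U(A)+L^{-10}$ to $Z$, by (13). By (12), the bonds that enter when a site of $U$ joins contribute at most $C\Phi_U(A)$, and all others contribute at most

$$C\Big\langle\int\chi_t\sum_{m\ \rm old}\lambda_mD_{A_t}(v_m)\,dt\Big\rangle\le CE_*^\eta\,Y .$$

Thus $Y\lesssim W+\beta E_*^\eta Y$. The last term can be absorbed on the left, because $\beta E_*^\eta\le CL^{-1/4}$. ∎

**Lemma 2.** *Let $\eta=1$, let $B$ be a non-final cluster disjoint from $U$, and let the law be admissible for $B\cup U$.*

*(a) Suppose that $U=\{y\}$, with a bond $i$ from $B$ to $y$, or that $U=\{y,y'\}$, with in addition a bond $k$ from $y$ to $y'$. Suppose that $x_i$ and $x_k$ are fixed, and put $x_k=0$ in the first case. Then*

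$$\langle|q_U(B)|\rangle\lesssim x_i+x_k+\beta E_*+1/M.$$

*(b) Suppose that $U=\{v_m\}$ with $m\in\partial B$, and let $\theta\ge1/L$. Then*

$$\langle|q_m(B)|\rangle\lesssim\theta+\beta E_*+1/M+\theta^{-1}\langle Q_m(B)\rangle,$$

*where $Q_m(B)=\langle\int E_m|q_m(A_t)|\,dt\rangle_x$ for growth started from $B$.*

*Proof.* With probability at most $C\beta E_*$, some bond from $U$ to the outside of $B\cup U$ has resistance below $\beta E_*$. On this event use $|q_U|\le1$. Otherwise (10) or (11) gives $|S_U|\le N_U$ at all times, since $K=L\le M$. We then apply (9) and Lemma 1, noting that $\Phi_U(B)\le5E_*$.

For (a), take $\kappa=0$. Until $y$ joins we have $\Phi_U\le5x_i\lambda_i$, and afterwards $\Phi_U\le x_k\lambda_k$. So $\langle\int\Phi_U\,dt\rangle\le5x_i+x_k$. For (b), take $\kappa=\Phi_U/\theta$, so that $\int\chi_t\Phi_U\,dt\le\theta$. ∎

We can now prove (7). Write $y_i$ for the outer end of the exposed bond $i$. Call $i$ *exceptional* if $y_i$ is below row $R$ and some bond $k$ from $y_i$ to a site $y'\notin A_{t_i}$ has $x_k<4^\eta\beta e_i^\eta$. These bonds $k$ are not yet exposed at time $t_i$. So, given the past and $x_i$, the bond $i$ is exceptional with probability at most $C\beta e_i^\eta$.

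For $\eta>1$, use $|q_i|\le1$ and (8). The exceptional bonds then contribute $\lesssim\beta^2L^{1-\eta}$ to $\mathcal D$. For $\eta=1$, sum over the possible bonds $k$ and write

$$q_i(A_t)=q_{\{y_i,y'\}}(A_t)-q_{\{y'\}}(A_t+y_i).$$

Condition on the trajectory up to time $t$ and on $x_i,x_k$, and apply Lemma 2(a) to each term. If $y'\in A_t$ already, apply it directly to $q_i$. The exceptional bonds contribute

$$\lesssim\Big\langle\sum_i\omega_i\,\beta e_i\,(x_i+\beta E_*+1/M)\Big\rangle\lesssim\beta^2(\beta E_*+1/M).$$

Both bounds are within (7).

For the other bonds, put $\Lambda_i(t)=\int_0^t\lambda_i\,ds$. The part of $\int\lambda_i\,dt$ with $\Lambda_i>2\log L$ has conditional mean at most $L^{-2}$. On the remaining part, insert (9) with $\kappa=0$ and exchange the two time integrals. By (4) and (8), these bonds contribute

$$\lesssim\beta L\,(L^{-2}+1/M)+\Big\langle\sum_{i\ \text{not exceptional}}\omega_i\int_{t_i}|S_{\{y_i\}}(A_t)|\,dt\Big\rangle. \tag{14}$$

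The first term is within (7). For the second, apply Lemma 1 at time $t_i$, with $x_i$ fixed and $\chi=1$. Since $\Phi_{\{y_i\}}\le x_i\lambda_i$ and $x_i\ge L^{-3}$, we obtain

$$\mu:=\Big\langle\sum_i\omega_i\int_{t_i}N_{\{y_i\}}(A_t)\,dt\Big\rangle\lesssim\Big\langle\sum_i\omega_i(x_i+\beta e_i^\eta)\Big\rangle\lesssim\beta^2L^{1-\eta}. \tag{15}$$

By (11), the bonds with $y_i$ in row $R$ contribute at most $\mu K/M\lesssim\beta^2L/M$ to (14). For every other bond in (14), the condition of (10) holds at all times, because the new fields are at most $4e_i$. These bonds contribute at most $\mu$. This proves (7) for $\eta>1$.

For $\eta=1$ the quantity $\mu$ is not small, and we must keep the influences in (10). It remains to bound

$$\mathcal D'=\Big\langle\sum_i\omega_i\int_{t_i}\sum_mn_m\,|q_m(A_t+y_i)|\,dt\Big\rangle,$$

where $i$ runs over all exposed bonds with $y_i$ below row $R$. The weight $\omega_in_m$ is determined by the trajectory and by $x_i,x_m$, so we condition on these. Apply Lemma 2(a) if $x_m<\beta E_*$, and Lemma 2(b) otherwise. This gives

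$$\mathcal D'\lesssim\mu\,(\theta+\beta E_*+1/M)+\theta^{-1}\mathcal Q, \tag{16}$$

where $\mathcal Q$ is defined like $\mathcal D'$, with $Q_m$ in place of $|q_m|$ and with the restriction $x_m\ge\beta E_*$.

Under this restriction $h_m\le1$. Put $p_{im}=p_{A_t}(v_m,y_i)$ for old bonds and $p_{im}=4$ for the new ones, of which there are at most three. Then (3) gives

$$n_m\le3\varphi_{A_t}(y_i)\,p_{im}/x_m\le3x_i\lambda_i\,p_{im}/x_m .$$

Also $Q_m/x_m\le\langle\int\lambda_m|q_m|\,dt\rangle_x$. The factor $\lambda_i\,dt$ is the probability that $i$ breaks, taking the cluster from $A_t$ to $A_t+y_i$. So both time integrals become sums over actual breakings, and the Markov property yields

$$\mathcal Q\le3\Big\langle\sum_mV_m|\delta_m|\Big\rangle,\qquad V_m=\sum_ib_i\,p_{im},\qquad b_i=\omega_ix_i. \tag{17}$$

Here $\delta_m$ is the jump of $f(A_t)$ when $m$ breaks, and is zero if $m$ never breaks. The sum defining $V_m$ runs over the broken bonds $i$ after whose breaking $m$ is in the interface of a non-final cluster, with $p_{im}$ evaluated just before that breaking.

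At fixed resistances $f(A_t)$ is a martingale with values in $[0,1]$. Therefore

$$\Big\langle\sum_m\delta_m^2\Big\rangle\le\tfrac14 .$$

We combine this with the Cauchy–Schwarz inequality, as is done for influences in [16].

By (2), $\sum_mp_{im}\le4+12=16$. A given bond $m$ is new at most once. While it is old, (2) and (3) show that $p_{im}^2$ is at most four times the decrease of $G_A(v_m,v_m)$, a quantity that lies in $[0,1]$. So $\sum_ip_{im}^2\le16+4=20$. Let $\mathcal B$ be the sum of $b_i$ over all exposed bonds. Since $b_i\le\beta E_*$,

$$\max_mV_m\le(20\beta E_*\mathcal B)^{1/2},\qquad\sum_mV_m\le16\,\mathcal B .$$

List the $b_i$ in order of exposure. By (4) and (8), the sum of their conditional means is always $\lesssim\beta^2$. The remaining part of $\mathcal B$ is a martingale with second moment at most $\langle\sum_ib_i^2\rangle\lesssim\beta^3E_*$. Hence $\langle\mathcal B^2\rangle\lesssim\beta^3(1+\beta)$, and (17) gives

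$$\mathcal Q\le C\Big\langle\sum_mV_m^2\Big\rangle^{1/2}\le C(\beta E_*)^{1/4}\langle\mathcal B^2\rangle^{3/8}\lesssim\beta(1+\beta)L^{-1/8}.$$

Choosing $\theta=L^{-1/16}$ in (16) and using (15), we find $\mathcal D'\lesssim\beta(1+\beta)^2L^{-1/16}$. This proves (7) for $\eta=1$ and completes the proof of Theorem 1. ∎

In conclusion, a positive temperature has no effect on the asymptotic box-counting exponents of the planar GDBM when $\eta\ge1$ and $a\ge1$, or when $\eta>1/2$ and $a\eta>2$. The extremal rule is still recovered if $T\to0$ at fixed $L$. The interpolation measured in [5] is thus a crossover, which moves to zero temperature as the sample grows. Its visibility at $L\le128$ is natural, since the largest fields may decay as slowly as $L^{-1/2}$.

We have not proved that the common dimension exists, or that the $T=\infty$ model with weights $1/x_m$ has the same dimension as the DBM without disorder. The remaining values of $(\eta,a)$, including the zero-temperature transition at $\eta=0$, and the last approach to the upper electrode are not covered by these arguments.

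---

[1] T. A. Witten and L. M. Sander, Phys. Rev. Lett. **47**, 1400 (1981).

[2] L. Niemeyer, L. Pietronero and H. J. Wiesmann, Phys. Rev. Lett. **52**, 1033 (1984).

[3] F. Family, Y. C. Zhang and T. Vicsek, J. Phys. A **19**, L733 (1986).

[4] R. Cafiero, A. Gabrielli, M. Marsili, L. Pietronero and L. Torosantucci, Phys. Rev. Lett. **79**, 1503 (1997).

[5] R. Cafiero, A. Gabrielli, M. Marsili, M. A. Muñoz and L. Pietronero, Phys. Rev. B **60**, 786 (1999); cond-mat/9811072.

[6] A. Gabrielli, G. Caldarelli and L. Pietronero, Phys. Rev. E **62**, 7638 (2000); cond-mat/9910425.

[7] E. Arian, P. Alstrøm, A. Aharony and H. E. Stanley, Phys. Rev. Lett. **63**, 2005 (1989).

[8] H. Kesten, J. Phys. A **20**, L29 (1987).

[9] I. Losev and S. Smirnov, *How long are the arms in DBM?*, arXiv:2307.14931.

[10] T. C. Halsey, Phys. Rev. Lett. **59**, 2067 (1987).

[11] H. Kesten, Stochastic Process. Appl. **25**, 165 (1987); G. F. Lawler and V. Limic, Electron. J. Probab. **9**, 846 (2004).

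[12] S. Kakutani, Ann. of Math. **49**, 214 (1948).

[13] C. Villani, *Optimal Transport: Old and New* (Springer, Berlin, 2009), Chap. 5.

[14] D. Bakry and M. Émery, in *Séminaire de Probabilités XIX*, Lecture Notes in Math. **1123** (Springer, Berlin, 1985), p. 177.

[15] M. Marsili, J. Stat. Phys. **77**, 733 (1994).

[16] R. O'Donnell and R. A. Servedio, SIAM J. Comput. **37**, 827 (2007).
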